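# Equilibria of continuous-time exit games with private learning and observed exits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous-time games in which players learn about a common state from private signals and from each other's exits. Under the usual rules such a game may have no Nash equilibrium. We prove that one always exists, for any number of players and general Feller signals, once exits at the same instant are ordered and a departing player may leave a public message. With two states, Brownian signals and purely informational externalities, a public lottery can replace the messages. For the two-player Brownian bandit and investment games no change of rules is needed: there is an equilibrium in pure threshold strategies. The proofs combine weak compactness of randomised stopping times with a uniform estimate on the cost of delay.

## 1. Introduction

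In this paper we address the existence of equilibrium in continuous-time stopping games with observational learning. Each of $n$ players receives a private flow of information about an unknown state and decides when to exit. Exits are public and the remaining players play on. Both an exit and its absence therefore carry information, and the content of that information is determined in equilibrium.

These games are a basic model of investment under uncertainty, strategic experimentation and industry shake-outs. To our knowledge there is no general existence theorem for them in continuous time, and none even for two players with Brownian signals. There are three obstacles.

- A player may wish to act immediately after seeing that nobody else has acted, but there is no next instant.
- Payoffs are discontinuous at ties.
- Weak limits of strategies may lose information that was carried by the fine timing of exits. They may also correlate the behaviour of the remaining players.

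We obtain three results. Theorem 2.1 gives an exact equilibrium for any number of heterogeneous players, with both informational and payoff externalities. It uses two additions to the rules: a priority number, which orders exits at the same instant, and cheap talk by the departing player. Theorem 2.2 removes the talk in the Brownian two-state model, leaving only a public lottery. Theorem 2.3 removes both additions for two players who each have one irreversible action. Section 6 shows that the general theorem fails without priorities.

### 1.1. Literature review

Chamley and Gale [5] study strategic delay in discrete time with information received at the outset. Rosenberg, Solan and Vieille [21] let two players learn from their own bandit payoffs in discrete time, and show that equilibria are in cut-off strategies. Theorem 2.3 is an existence result for the Brownian counterpart of their model. Murto and Välimäki [19] analyse a symmetric many-player exit game with short periods and find waves of exits. In [20] they work in continuous time with signals received only once. We follow [20] in starting a new stage after each exit.

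Other continuous-time results concern particular structures. Examples are two players with Poisson news [7, 18], private exit values [10, 15, 4], independent private processes [11], and stops detected with a delay [8]. Campbell and Zhang [3] prove existence for a mean field game of sequential testing with a mollified interaction. Cao and Palczewski [4] note that nonzero-sum stopping games with asymmetric information are typically treated by guessing and verifying an equilibrium.

Several of our tools are borrowed. Ordering moves within an instant goes back to [9, 22]. Compactness of randomised stopping times is due to Baxter and Chacon [1]. Touzi and Vieille [23] and De Angelis, Merkulov and Palczewski [6] combine weak compactness with a small delay of one player's stopping time to handle ties in zero-sum games. Lemma 5.1 is a uniform, multi-stage version of that delay argument. Public randomisation and cheap talk were used to restore existence in games with continuous actions by Harris, Reny and Robson [13] and Manelli [17].

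### 1.2. Structure of the paper

Section 2 describes the game and states the results, and Section 3 gives examples. Section 4 encodes strategy profiles as points of a compact space. The theorems are proved in Section 5, and Section 6 contains the counterexample.

## 2. Problem setting and main results

Let $\Theta$ be a finite set of states and $\Delta\subset\mathbb R^\Theta$ the probability simplex. Vectors are multiplied coordinatewise, $\langle\cdot,\cdot\rangle$ is the scalar product, and $|y|=\sum_\theta y(\theta)$ for $y\ge0$. Let $\Omega$ be the Skorokhod space of $\Delta$-valued paths, with canonical process $\pi$. The set of players is $N=\{1,\dots,n\}$.

**(A1)** Each player $i$ has a Feller family $(P^i_x)_{x\in\Delta}$ on $\Omega$, with semigroup $T^i$, under which $\pi$ is a martingale.

For a sub-probability measure $\rho$ on $\Delta$, put $P^i_\rho=\int P^i_x\,\rho(dx)$ and $\bar\rho=\int x\,\rho(dx)$. A *position* for $I\subseteq N$ consists of a vector $p\in[0,1]^\Theta$ and sub-probability measures $(\rho_i)_{i\in I}$. It assigns to the state and the paths the weight

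$$p(\theta)\prod_{i\in I}\pi_\infty(\omega_i)(\theta)\,P^i_{\rho_i}(d\omega_i).\tag{2.1}$$

Player $i$ privately observes $\omega_i$. Thus signals are conditionally independent given $\theta$, and $\omega_i$ is the posterior that player $i$ would form from her own signals and a uniform prior. Expected payoffs are integrals against (2.1). We do not normalise this measure, since scaling does not affect best responses.

While the set of active players is $I\ni i$, player $i$ receives a flow $f_i^I(\theta)$. When she exits she takes a decision $d$ from a finite set $D_i$, receives $g_i^I(d)(\theta)$, and receives nothing afterwards. She discounts at rate $r_i>0$. The flows are arbitrary. We assume that earlier exits by others do not reduce the exit payoff.

**(A2)** $g_i^I(d)\le g_i^J(d)$ whenever $i\in J\subseteq I$.

**The plain game.** A stage begins at time $0$ and after each exit. Every active player chooses a randomised stopping time $\tau\in[0,\infty]$ for her own information, counted from the start of the stage, and a decision $d$ known to her at $\tau$. The players with the smallest finite $\tau$ exit. Their identities, exit time and decisions become public, and the next stage starts at once.

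**The ordered game.** Each player also chooses a priority $u\in[0,1]$, known to her at $\tau$. Only the player with the lexicographically smallest $(\tau,u)$ exits, with ties going to the lowest index, and her priority becomes public too.

A game is *with messages* if the departing player also announces a real number that does not enter payoffs. It is *with a lottery* if an independent uniform variable is publicly drawn after each exit.

**Theorem 2.1.** *Under (A1) and (A2), the ordered game with messages has a Nash equilibrium from every position.*

The next two results concern the following model.

**(B)** The state space is $\Theta=\{0,1\}$. After an arbitrary initial private signal, player $i$ observes $b_i\theta t+W^i_t$, where $b_i>0$ and the $W^i$ are independent Brownian motions. There are no flows, and $g_i$ does not depend on $I$. For each $d\in D_i$ there is a state $\theta_d$ with
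$$g_i(d)(\theta_d)=\max_{d'}g_i(d')(\theta_d)>0.$$

**Theorem 2.2.** *Under (B), for every $n$, the ordered game with a lottery and without messages has a Nash equilibrium. For $n=2$ the lottery is not needed.*

Write $\Lambda^i_t$ for the likelihood ratio of state $1$ to state $0$ given player $i$'s own signals.

**Theorem 2.3.** *Assume (B) with $n=2$, a prior of full support and no initial private signals. Suppose that each player has a single decision, paying $-c_i<0$ in state $0$ and $1$ in state $1$. Then the plain game has a Nash equilibrium in pure strategies.*

*If neither player would stop at once when alone, the equilibrium can be taken of the following form. Until she sees an exit, player $i$ stops at $\inf\{t:\Lambda^i_t\ge B_i(t)\}$, for a non-decreasing function $B_i:[0,\infty)\to(1,\infty]$. Afterwards she follows the optimal one-player rule.*

These are statements about Nash equilibrium. We make no claim about rationality after histories of probability zero. We also do not determine whether messages can be dropped in Theorem 2.1, or the lottery and the priorities in Theorem 2.2.

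## 3. Examples

For Brownian signals, Poisson signals (conclusive or not) and the absence of signals, let $L_t$ be the vector of likelihoods relative to a dominating law. Extend functions on $\Delta$ by positive homogeneity. Bayes' rule gives
$$T_t\psi(x)=E[\psi(xL_t)],\tag{3.1}$$
from which (A1) follows.

### 3.1. Bandits and investment

Each player operates a risky arm whose drift is positive in one state and negative in the other. She sees only her own Brownian payoffs and may abandon the arm irreversibly. Subtracting the payoff from never exiting replaces the flow $f_i$ by the exit payoff $-f_i/r_i$. After labelling the bad state $1$, we obtain (B) with one decision. Irreversible investment in a project of unknown quality has the same form. Theorem 2.2 applies for every $n$, and Theorem 2.3 for $n=2$.

### 3.2. Sequential testing with observed verdicts

Let $D_i=\{0,1\}$, with a reward for naming the state correctly and a penalty for an error. Then (B) holds with $\theta_d=d$, and Theorem 2.2 applies.

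### 3.3. Exit waves and wars of attrition

The state may list an aggregate variable together with finitely many correlated types for each player. Theorem 2.1 then covers the Poisson learning of [19] without symmetry. It also covers oligopoly exit and discounted wars of attrition with several prizes (cf. [2]), with learning allowed. Condition (A2) holds whenever exit yields a fixed outside option.

## 4. Reformulation in terms of measures

We write $\kappa[X;A]=\int_AX\,d\kappa$. Spaces of measures carry the weak topology, and $\prec$ denotes the lexicographic order.

Let $A$ be a compact metric space of *marks*. A *plan* for player $i$ with initial law $\rho$ is a measure $\kappa$ on $\Omega\times[0,\infty]\times A$, with coordinates $(\pi,\tau,a)$, that has two properties:

- its first marginal is $P^i_\rho$;
- $\pi$ is Markov with semigroup $T^i$ in the right-continuous filtration $(\mathcal G_t)$ generated by $\pi$ and by $(\tau,a)$, the latter being revealed at time $\tau$.

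Equivalently, the conditional law of $(\tau,a)$ on $\{\tau\le t\}$ given the path depends only on the path up to $t$. Plans are therefore the laws of randomised stopping times with marks chosen at the stopping time.

**Lemma 4.1.** *The plans of player $i$, with $\rho$ unrestricted, form a compact metrisable set.*

*Proof.* For a Feller family, $x\mapsto P^i_x$ is weakly continuous [14, Theorem 19.25]. Hence the set is tight, and limits have first marginals of the required form.

Fix $t>0$. Let $\varphi(\tau,a)$ be continuous and vanish for $\tau\ge t$. Let $\psi$ and $\chi$ be continuous functions of finitely many path values, with $\psi$ depending only on times up to $t$. Every plan satisfies
$$\kappa\big[\varphi\,\psi\,\big(\chi(\pi_{t+\cdot})-E^i_{\pi_t}\chi\big)\big]=0.$$
Feller processes have no fixed jump times, so the integrand is almost surely continuous under any limit measure. The identity therefore passes to the limit. Taking limits from the right in $t$ gives the Markov property in $(\mathcal G_t)$. ∎

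We now define spaces of *profiles* recursively. The departing player's message will state the likelihood vector $m$ of her exit and the profile $\zeta$ that the others should use next.

Set $Z_\varnothing=[0,1]^\Theta$. For $I\ne\varnothing$, consider tuples $z=(p,(\kappa_j)_{j\in I})$, where $p\in[0,1]^\Theta$ and $\kappa_j$ is a plan for $j$ with marks
$$(u,d,m,\zeta)\in[0,1]\times D_j\times\Delta\times Z_{I\setminus\{j\}}.$$
The position of $z$ consists of $p$ and the initial laws $\rho_j$. Put
$$\rho_k^{t,v}=\kappa_k(\pi_t\in\cdot\,,\ u>v).$$
Primes will denote the coordinates of the second factor of a product measure. The space $Z_I$ consists of the tuples that satisfy the following conditions for all $j,k\in I$.

**(P1)** The law of $u$ under $\kappa_j$ has density at most $n$, and $(\kappa_j\otimes\kappa_k)(u<u',\ \tau>\tau')=0$.

**(P2)** Under $\kappa_j$, $E[\pi_\tau\mid\tau,u,d,m,\zeta]=m$ on $\{\tau<\infty\}$.

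**(P3)** $\kappa_j$-almost surely on $\{\tau<\infty\}$, the position of $\zeta$ is $\big(pm,(\rho_k^{\tau,u})_{k\in I\setminus\{j\}}\big)$.

By (P1), ties have measure zero, and for almost every pair $(\tau,u)\prec(\tau',u')$ is equivalent to $u<u'$. The priority is thus a clock that orders all exits in the stage. Conditions (P2) and (P3) express Bayes' rule.

**Lemma 4.2.** *$Z_I$ is compact and metrisable.*

*Proof.* By induction and Lemma 4.1, it suffices to show that the three conditions are closed.

Condition (P1) consists of a density bound and the requirement that an open set be null. Both are closed conditions.

In (P2), optional sampling lets us replace $\pi_\tau$ by $\int_\tau^{\tau+1}\pi_s\,ds$, which is continuous in $(\pi,\tau)$. We then test against continuous functions of $\tau$ and the marks that have compact support in $\{\tau<\infty\}$.

For (P3), note that $(\kappa_k,t,v)\mapsto\rho_k^{t,v}$ is jointly continuous under (P1). Indeed, under the limit measure the path is almost surely continuous at $t$ and $u\ne v$. Hence the distance between the position of $\zeta$ and the required position, multiplied by $e^{-\tau}$, has a $\kappa_j$-integral that is continuous in $z$. Condition (P3) says that this integral vanishes. ∎

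For $z\in Z_I$ and $t<\infty$, define the survival weights
$$S_k(t,v)=\bar\rho_k-\kappa_k[m;(\tau,u)\preceq(t,v)]=\kappa_k[\pi_\infty;(\tau,u)\succ(t,v)].$$
The second equality follows from (P2) and optional sampling. Write $S_k(t)=S_k(t,1)$. Let $S^{-i}$ and $S^{-i,j}$ be the products of the $S_k$ over $I\setminus\{i\}$ and $I\setminus\{i,j\}$, respectively.

Splitting according to which opponent leaves first gives, for $(t,v)\preceq(t',v')$,
$$S^{-i}(t,v)-S^{-i}(t',v')=\sum_{j\ne i}\kappa_j\big[mS^{-i,j}(\tau,u);\ (t,v)\prec(\tau,u)\preceq(t',v')\big].\tag{4.1}$$

Suppose that player $i$ has path $\omega$ and plans to exit at $(t,v)$ with decision $d$. Dropping her index from $r$, $f$ and $g$, we define her reward recursively by
$$\begin{aligned}R^z_i(\omega,t,v,d)={}&\int_0^te^{-rs}\langle p\,\omega_sS^{-i}(s),f^I\rangle\,ds+e^{-rt}\langle p\,\omega_tS^{-i}(t,v),g^I(d)\rangle\\&+\sum_{j\ne i}\kappa_j\big[e^{-r\tau}w_i(\zeta,\omega_\tau);\ (\tau,u)\prec(t,v)\big].\end{aligned}\tag{4.2}$$
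Terms discounted from time $\infty$ are zero. The value $w_i(z,x)$ is the supremum of the integral of $R_i^z$ over plans with initial law $\delta_x$ and marks $(v,d)$. By induction, $R^z_i$ and $w_i$ are uniformly bounded. Lemma 5.2 below shows that $w_i$ is continuous, so the recursion is well defined.

Put $J_i(z)=\int R_i^z\,d\kappa_i$. Conditioning on $\pi_0$ gives $J_i(z)\le\int w_i(z,x)\rho_i(dx)$.

**Definition 4.3.** Let $E_\varnothing=Z_\varnothing$. For $I\neq\varnothing$, let $E_I$ be the set of $z\in Z_I$ such that, for every $i\in I$,
$$J_i(z)=\int w_i(z,x)\,\rho_i(dx)\qquad\text{and}\qquad\zeta\in E_{I\setminus\{i\}}\quad\kappa_i\text{-a.s. on }\{\tau<\infty\}.$$

A profile determines strategies as follows. Player $j$ uses the disintegration of $\kappa_j$ given her path, chosen to be Borel in the profile and the path. If she exits, she announces $(m,\zeta)$, coded as a real number. The others then restart their paths and use $\zeta$. Play after an unexpected exit may be arbitrary, because the deviator's payoff is already settled.

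**Proposition 4.4.** *Every $z\in E_N$ determines a Nash equilibrium of the ordered game with messages.*

*Proof.* We prove two claims by induction on $|I|$. If the others follow $z\in Z_I$, then player $i$, starting from $x$, obtains at most $w_i(z,x)$. If $z\in E_I$ and she follows it too, she obtains $\int w_i(z,x)\rho_i(dx)$.

Under the product of the measures $P^k_{\rho_k}$, the players' paths and their choices within the stage are independent. Integrating the factors $\pi_\infty$ in (2.1) shows that the first two terms of (4.2) give her payoff within the stage.

Suppose that $j\neq i$ exits first, with time and marks $(\tau,u,d,m,\zeta)$. By (P2), her factor in (2.1) becomes $m$. By the Markov property, the restarted path of each other opponent $k$ has weight $P^k_{\rho_k^{\tau,u}}$. By (P3), this is the position of $\zeta$.

Player $i$'s restarted path has law $P^i_{\omega_\tau}$, and her earlier observations serve only as private randomisation. Her continuation payoff is therefore at most $w_i(\zeta,\omega_\tau)$. This proves the first claim.

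If she follows $z$, her weight at the start of the next stage is $\rho_i^{\tau,u}$, which is her initial law in $\zeta$. The induction hypothesis then gives equality in the integrated continuation term. Her total payoff is $J_i(z)$, which proves the second claim. ∎

## 5. Existence of an equilibrium

### 5.1. Technical results

Let $G=\{t_1<\dots<t_M\}\subset(0,\infty)$ be a grid, and set $t_0=0$. Define $w_i^G$ as $w_i$, but using only plans that stop in $G\cup\{\infty\}$ with priority $1$. Below, $C$ denotes constants that depend only on $n$ and the payoff data.

**Lemma 5.1.** *If $t_{l+1}-t_l\le h$ for $0\le l<M$, then*
$$0\le w_i-w_i^G\le C(h+e^{-r_it_M})\qquad\text{on }Z_I\times\Delta.$$

*Proof.* Take a plan with time $\sigma$ and marks $(v,d)$. Let $\sigma'$ be the first grid point strictly after $\sigma$, or $\infty$ if there is none. We compare the plan with $(\sigma',1,d)$.

On $\{\sigma\ge t_M\}$ the rewards differ by at most $Ce^{-rt_M}$. On $\{\sigma<t_M\}$ the flow terms differ by at most $Ch$.

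After an exit by $j$, player $i$ can leave at once with priority $0$. By (P3) and (A2),
$$w_i(\zeta,x)\ge\langle p\,x\,mS^{-i,j}(\tau,u),g^{I\setminus\{j\}}(d)\rangle\ge\langle p\,x\,mS^{-i,j}(\tau,u),g^I(d)\rangle.$$
Apply this bound to the opponents' exits with $(\sigma,v)\prec(\tau,u)\preceq(\sigma',1)$. Replace the discount factors in this window by $e^{-r\sigma}$, at a cost of at most $Ch$. Conditioning on $\mathcal G_\sigma$ replaces $\pi_\tau$ and $\pi_{\sigma'}$ by $\pi_\sigma$.

By (4.1), these continuation terms and the exit term at $\sigma'$ then sum to
$$e^{-r\sigma}\langle p\,\pi_\sigma S^{-i}(\sigma,v),g^I(d)\rangle.$$
This is the exit term of the original plan. ∎

The grid problem is solved by backward induction. Set $t_{M+1}=\infty$ and $V_{M+1}=0$, and define
$$\begin{aligned}G_{l,d}(x)&=e^{-rt_l}\langle p\,x\,S^{-i}(t_l),g^I(d)\rangle,\\ C_l(x)&=\int_{t_l}^{t_{l+1}}e^{-rs}\langle p\,x\,S^{-i}(s),f^I\rangle\,ds+T^i_{t_{l+1}-t_l}V_{l+1}(x)\\&\quad+\sum_{j\ne i}\kappa_j\big[e^{-r\tau}\,T^i_{\tau-t_l}w_i(\zeta,\cdot)(x);\ t_l<\tau\le t_{l+1}\big],\\V_l&=\max\{C_l,\ \max_dG_{l,d}\}.\end{aligned}\tag{5.1}$$
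For $l=0$, the last integral includes $\tau=0$. Then $w_i^G(z,\cdot)=C_0$. An optimal plan stops at $t_l$ with decision $d$ only where $G_{l,d}=V_l$, and continues only where $C_l=V_l$.

**Lemma 5.2.** *The functions $w_i$ on $Z_I\times\Delta$ and $J_i$ on $Z_I$ are continuous. Consequently $E_I$ is compact.*

*Proof.* We use induction on $|I|$. Fix $z$, and choose a grid that contains no atom of the laws of $\tau$ in $z$.

Along any sequence converging to $z$, the weights $S_k(s)$ converge at the grid points and at almost every $s$. By the induction hypothesis and the Feller property, $T^i_tw_i(\zeta,\cdot)(x)$ is jointly continuous in $(t,\zeta,x)$. Working backwards through (5.1) shows that $w_i^G$ is continuous at every point of $\{z\}\times\Delta$. Lemma 5.1 is uniform in the profile, and the grid can be arbitrarily fine and long. Hence $w_i$ is continuous at these points too.

For $J_i$, write $(\sigma,v,d,m)$ for the time and marks under $\kappa_i$, and consider the three terms of (4.2).

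The flow term is jointly continuous in the profile, the path and $\sigma$, by dominated convergence.

By (P1) and (P2), the exit term has the same integral as
$$e^{-r\sigma}\Big\langle p\,m\prod_{k\ne i}\widetilde S_k(v),\,g^I(d)\Big\rangle,\qquad\widetilde S_k(v)=\bar\rho_k-\kappa_k[m;u\le v].\tag{5.2}$$
The density bound in (P1) makes $\widetilde S_k(v)$ jointly continuous in $(z,v)$.

The last term is a sum of integrals of $e^{-r\tau}w_i(\zeta,\omega_\tau)1_{\{u<v\}}$ against $\kappa_i\otimes\kappa_j$. Under this product, almost surely $u\ne v$ and $\omega$ is continuous at $\tau$ if $\tau<\infty$. The integrand is thus bounded and almost everywhere continuous.

It follows that $J_i$ is continuous, and that both conditions in Definition 4.3 are closed. ∎

### 5.2. Proof of Theorem 2.1

We use the Kakutani–Fan–Glicksberg theorem [12]. It states that a correspondence from a non-empty compact convex subset of a Hausdorff locally convex space to itself has a fixed point if it has a closed graph and non-empty convex values.

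By Proposition 4.4, it suffices to prove that $E_I$ contains a profile with any prescribed position $(p,(\rho_i))$. Assume that this holds for smaller sets of players.

*Step 1: a fixed point on a grid.* Introduce slots $t_l=lh$, $l=1,\dots,M$, and assign them cyclically to players $j(l)\in I$. A grid plan for $j$ is a family of non-negative random variables $a_{l,d}$, indexed by her slots and decisions. Each $a_{l,d}$ depends only on the path up to $t_l$, and $\sum_{l,d}a_{l,d}\le1$. These families form a convex set that is compact in the weak topology of $L^2(P^j_{\rho_j})$.

Define
$$e_{l,d}=E^{j(l)}_{\rho_{j(l)}}[\pi_{t_l}a_{l,d}].$$
For $k\ne j(l)$, let $\rho_k^l$ be the law of $\pi_{t_l}$ under $P^k_{\rho_k}$, weighted by the conditional probability that $k$ has not stopped before slot $l$. Both objects depend continuously on the grid plans.

Let $\Gamma_{l,d}(a)$ be the set of $(m,\zeta)\in\Delta\times E_{I\setminus\{j(l)\}}$ such that
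$$|e_{l,d}|\,m=e_{l,d}\qquad\text{and}\qquad\zeta\text{ has position }\big(pm,(\rho_k^l)_k\big).$$
This set is non-empty by the induction hypothesis, and $\Gamma_{l,d}$ has a closed graph.

We add to the grid plans a probability measure $\lambda_{l,d}$ on $\Delta\times E_{I\setminus\{j(l)\}}$ for each $(l,d)$. Define player $i$'s payoff by (4.2) with two substitutions:

- $S_k(t)$ is $\bar\rho_k$ minus the sum of the $e_{l,d}$ over the slots of $k$ up to time $t$;
- integration against $\kappa_j$ is replaced by $\sum|e_{l,d}|\int\cdots\,d\lambda_{l,d}$, summed over the slots and decisions of $j$, with $\tau=t_l$.

By Lemma 5.2, the resulting rewards depend continuously on the opponents' plans and on $\lambda$, uniformly in her path. Her payoff is therefore jointly continuous, and it is affine in her own plan.

Map $(a,\lambda)$ to the product of the players' best-response sets and the sets of probability measures carried by the $\Gamma_{l,d}(a)$. This correspondence has a fixed point.

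*Step 2: assigning priorities.* At the fixed point, put
$$F_l=\frac1n\sum_{l'\le l}\sum_d|e_{l',d}|,\qquad F_0=0.$$
Construct $\kappa_j$ as follows. Given the path, choose $(l,d)$ with probability $a_{l,d}$ and set $\tau=t_l$. Independently draw $(m,\zeta)$ from $\lambda_{l,d}$ and $u$ uniformly from $(F_{l-1},F_l)$.

With the remaining probability set $\tau=\infty$. In that case draw $u$ uniformly from an interval that starts at $F_M$ and whose length is $1/n$ times the total mass with which the players never stop. The other marks are then fixed arbitrarily.

All these intervals lie in $[0,1]$, and (P1) holds. The definition of $\Gamma_{l,d}$ gives (P2). It also gives (P3), because no other player has mass in slot $l$. We obtain $z^{h,M}\in Z_I$ with the prescribed position and with continuation profiles in the sets $E_{I\setminus\{j\}}$.

Each player's plan is optimal on her own grid. Lemma 5.1 therefore yields
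$$J_i(z^{h,M})\ge\int w_i(z^{h,M},x)\,\rho_i(dx)-C\big(nh+e^{-r_i(M-n)h}\big).\tag{5.3}$$

*Step 3: the limit.* Let $h\to0$ and $Mh\to\infty$. By Lemma 4.2, a subsequence converges to some $z\in Z_I$ with the prescribed position. By Lemma 5.2 and (5.3), $z\in E_I$. ∎

### 5.3. Proof of Theorem 2.2

Assume (B). All paths are now continuous. For two independent samples from a plan $\kappa_j$, let $d$ be the decision of the first, and write $q_t=\pi_t(\theta_d)$ and $q'_t=\pi'_t(\theta_d)$. We require the following open sets to be $\kappa_j\otimes\kappa_j$-null:
$$\{\tau<\tau',\ q'_\tau>q_\tau\},\tag{5.4}$$
$$\{u<u',\ \tau<\infty,\ d=d',\ m\ne m',\ q'_\tau>m(\theta_d)\}.\tag{5.5}$$
Set $E^*_\varnothing=E_\varnothing$. Let $E_I^*$ consist of the profiles in $E_I$ whose plans satisfy these requirements and whose continuation profiles lie in the corresponding sets $E^*$. Each $E^*_I$ is compact.

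**Lemma 5.3.** *$E_I^*$ contains a profile with any prescribed position.*

*Proof.* Repeat Section 5.2 with $E^*$ in place of $E$ and with two perturbations. Replace $p$ by $(1-\varepsilon)p+\varepsilon(1,1)$ and each $\rho_k$ by $(1-\varepsilon)\rho_k+\varepsilon\delta_{(1/2,1/2)}$. Also impose $\sum a_{l,d}\le1-\varepsilon$.

At the fixed point, each player uses an optimal grid plan with probability $1-\varepsilon$ and never stops with probability $\varepsilon$. This adds $C\varepsilon$ to the error in (5.3). Moreover, both coordinates of $pS^{-i}(t)$ are positive for all $t$.

We claim that the optimal grid plans are threshold rules. By (3.1), $T^i$ preserves convexity. Induction through (5.1) and Lemma 5.1 then shows that all the functions $w_i(z,\cdot)$ and $C_l$ are convex.

Fix $d$, and put $\theta=\theta_d$ and $\gamma=g_i(d)(\theta)>0$. The vertex $x^\theta$ of $\Delta$ corresponding to $\theta$ is absorbing. From (4.1) and (4.2), by induction,
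$$w_i(z,x^\theta)\le\gamma\,p(\theta)\prod_{k\ne i}\bar\rho_k(\theta)$$
for every profile $z$. In the grid game, nothing happens for a time $h$ after one of player $i$'s slots. Consequently, at such a slot,
$$C_l(x^\theta)\le e^{-r_ih}G_{l,d}(x^\theta)<G_{l,d}(x^\theta).$$

Thus $G_{l,d}-C_l$ is a concave function of $q=x(\theta_d)$ that is positive at $q=1$. There is therefore a number $c_{l,d}$ such that optimal exits with decision $d$ have $q\ge c_{l,d}$, while optimally continuing paths have $q\le c_{l,d}$. In particular, these exits have $m(\theta_d)\ge c_{l,d}$.

Exits in the same slot with the same decision have the same $m$. So a pair can lie in (5.4) or (5.5) only if its second sample belongs to the part that is forced never to stop. Both sets have measure at most $\varepsilon$. Now let $\varepsilon\to0$, $h\to0$ and $Mh\to\infty$. The sets are open, so they are null in the limit. ∎

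**Lemma 5.4.** *If $z\in E_I^*$, then under each $\kappa_j$ the mark $m$ is almost surely a function of $(\tau,u,d)$ on $\{\tau<\infty\}$.*

*Proof.* Fix $d$. First let $t$ be an atom of $\tau$, and consider pairs with $\tau=\tau'=t$, decision $d$ and $u<u'$. By (5.5), either $m'=m$ or $q'_t\le m(\theta_d)$. Conditioning on the marks of the second sample and using (P2), we get
$$m'(\theta_d)\le m(\theta_d)\quad\text{for almost every such pair.}\tag{5.6}$$
The support of $(u,m(\theta_d))$ is therefore a monotone subset of the plane. Apart from countably many values of $u$, it has at most one point above each $u$. Since $u$ is atomless, $m$ is a function of $u$ at this instant.

For the remaining times, let $\Sigma$ be the support of $(\pi,\tau)$ on the event that $\tau<\infty$ and the decision is $d$. By (5.4), any $(\omega,t),(\omega',t')\in\Sigma$ with $t<t'$ satisfy $q'_t\le q_t$. For rational $c$, put
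$$H_c=\{t:\ q_t(\omega)<c\text{ for some }\omega\text{ with }(\omega,t)\in\Sigma\}.$$

Suppose that two points of $\Sigma$ with the same time $t>0$ have $q_t<c<q'_t$. By continuity, $q'_s>c$ on some interval $(t-\delta,t)$, and so $H_c$ does not meet that interval. Thus $t$ is a point of $H_c$ that is isolated from the left, and there are only countably many such points.

Outside a countable set of times, $\pi_\tau$ is therefore a function of $\tau$, and (P2) gives $m=\pi_\tau$. The exceptional times are either atoms, which we have treated, or together form a null set. ∎

To finish the proof, take $z\in E_N^*$ with the prescribed position. After an exit by $j$, let the public lottery draw $(m,\zeta)$ from its conditional law under $\kappa_j$ given $(\tau,u,d)$. Do the same in all later stages.

This preserves the joint law of $\tau$ and the marks, and also the law of $(\pi,\tau,u,d)$. By Lemma 5.4 it preserves (P2). Hence (4.2) and the proof of Proposition 4.4 are unchanged, and no messages are used.

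If $n=2$, the remaining player faces a one-player problem that depends only on her own posterior and on $pm$. She can solve it without a lottery. ∎

### 5.4. Proof of Theorem 2.3

After rescaling $c_i$, we may take $p=(1,1)$ and $\rho_i=\delta_{(1/2,1/2)}$. For a non-zero $y\in\mathbb R_+^2$, write $\ell(y)=y(1)/y(0)$.

Let $\varphi_i(y)$ be the one-player value with state weights $y$. This is a perpetual call problem for the geometric Brownian motion $\Lambda^i$. There is a threshold $\beta_i\in(c_i,\infty)$ such that $\varphi_i(y)=\langle y,g_i\rangle$ exactly when $y(1)\ge\beta_iy(0)$, and it is optimal to stop on first reaching this region.

If some $\beta_i\le1$, let that player exit at time $0$. Let the other wait for this exit and then act optimally alone. Neither can learn anything from the other by deviating, so this is an equilibrium.

From now on assume $\beta_1,\beta_2>1$. Take $z\in E_N^*$, and write $\{i,j\}=\{1,2\}$.

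*Step 1: an exit is better news than survival.* Recall $\widetilde S_j$ from (5.2). For almost every exit $(\tau,u,m)$ of player $j$, the survivors consist of those who stop later and those who stop at the same instant with a later priority. By (5.4) and (P2), the former have $q'_\tau\le m(1)$. By (5.6), the latter have $m'(1)\le m(1)$. Hence $\ell(m)\ge\ell(\widetilde S_j(u))$ whenever $\widetilde S_j(u)\neq0$.

The function $\widetilde S_j$ is absolutely continuous, and its derivative at $u$ is a non-positive multiple of the corresponding $m$. Differentiating the ratio shows that $\ell(\widetilde S_j(u))$ is non-increasing over the priorities of finite exits. Thus, whenever $S_j(t,v)\ne0$,
$$\ell(S_j(t,v))\le1,\qquad\ell(m)\ge\ell(S_j(t,v))\ \text{ for almost every exit before }(t,v).\tag{5.7}$$
The two coordinates of $S_j(t,v)$ vanish together, because posteriors stay in the interior of $\Delta$.

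*Step 2: $S_k(t)\ne0$ for both players and all finite $t$.* When player $i$ exits at $(\sigma,v)$, she could instead ignore $j$ and continue optimally alone. So $\pi_\sigma S_j(\sigma,v)$ must lie in her one-player stopping region. By (5.7), $\Lambda^i_\sigma\ge\beta_i$ provided that $S_j(\sigma,v)\ne0$.

Suppose that some player $i$ exits surely by a finite time $t$. If both players do so, choose $i$ to be one whose support of priorities ends no later than the other's. Then $S_j\ne0$ at almost every exit of $i$. It follows that $\Lambda^i$ reaches $\beta_i>1$ by time $t$ almost surely, which is false.

*Step 3: a non-decreasing boundary.* Suppose that both players are active at the end of the instant $t$, and that player $i$ has likelihood vector $y$. Let $U(t,y)$ be her best-response value, in time-$t$ units and including the survival weight of $j$. Her payoff from stopping is $G(t,y)=\langle yS_j(t),g_i\rangle$. Since she may ignore $j$,
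$$U(t,y)\ge\varphi_i(yS_j(t))\ge G(t,y).$$
Define
$$B_i(t)=\inf\{x>0:\ U(t,(1,x))=G(t,(1,x))\}.$$
By (5.7), $B_i\ge\beta_i$.

For any fixed continuation rule, the advantage of stopping over that rule is affine and non-decreasing in $x$. By discounting, it is strictly increasing unless the rule stops at once. Stopping is therefore optimal for $x\ge B_i(t)$, and strictly better than any delay for $x>B_i(t)$.

Waiting until the end of an instant costs nothing, because $\varphi_i\ge\langle\cdot,g_i\rangle$. Optimality of her equilibrium time $\sigma$ thus gives, almost surely,
$$\Lambda^i_\sigma\ge B_i(\sigma)\ \text{ on }\{\sigma<\infty\},\qquad\Lambda^i_t\le B_i(t)\ \text{ for all rational }t<\sigma.\tag{5.8}$$

Now let $t_1<t_2$. From time $t_1$ on, show player $i$ the exit record of $j$ in advance, by $t_2-t_1$ units of time. This enlarges her filtration. Given $\theta$, her own signal has stationary independent increments and is independent of that record. Hence
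$$U(t_1,y)\le U(t_2,y)+\kappa_j[\varphi_i(ym);\ t_1<\tau\le t_2].$$

If $\ell(y)\ge B_i(t_2)$, then $yS_j(t_2)$ lies in the one-player stopping region. By (5.7), so does $ym$ for almost every exit in the integral. The right-hand side then equals
$$G(t_2,y)+\kappa_j[\langle ym,g_i\rangle;\ t_1<\tau\le t_2]=G(t_1,y).$$
Therefore $B_i(t_1)\le B_i(t_2)$.

*Step 4: priorities are irrelevant.* If $B_i(0)=\infty$, player $i$ never exits first. Otherwise, drop the index $i$ and set $B(0-)=B(0)$. By (5.8), $\sigma$ lies between
$$\sigma_-=\inf\{t:\Lambda_t\ge B(t-)\}\qquad\text{and}\qquad\sigma_+=\inf\{t:\Lambda_t>B(t+)\}.$$
We show that these two times agree almost surely. Fix $T>0$, and put
$$M_T=\max_{t\le T}\big(\log\Lambda_t-\log B(t-)\big).$$
The maximum is attained, by upper semicontinuity. We have $\{\sigma_-\le T\}=\{M_T\ge0\}$, while $M_T>0$ implies $\sigma_+<T$.

In either state, write $\log\Lambda_t$ as a Brownian bridge plus $t\xi/T$, where $\xi$ is an independent Gaussian variable. Since $B(0)>1$, a maximum equal to zero is attained at a positive time. Given the bridge, at most one value of $\xi$ can therefore give $M_T=0$. Hence $M_T\neq0$ almost surely. Letting $T$ range over the positive rationals gives $\sigma_-=\sigma_+$.

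It follows that $\sigma=\inf\{t:\Lambda_t\ge B(t)\}$ almost surely. Continuity of $\Lambda$ and monotonicity of $B$ give $\sigma>0$ and $\Lambda_\sigma=B(\sigma)$ on $\{\sigma<\infty\}$. Since $\Lambda_t$ has a density for $t>0$, the law of $\sigma$ has no finite atoms.

So the exit time of $j$ alone reveals $\ell(m)=B_j(\tau)$, and ties have probability zero against any plan of $i$. Each player's best-response problem is then the same in the plain game as in the ordered game. The threshold rules, followed by the optimal one-player rules, form a pure Nash equilibrium of the plain game. ∎

## 6. A counterexample

The following example shows that Theorem 2.1 is false without priorities. There are two equally likely states. Player 1 knows the state and player 2 receives no signal. There are no flows, the discount rates equal $1$, and each player has one decision, with
$$g_1=(1,-1),\qquad g_2=(-2,1).$$
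Conditions (A1) and (A2) hold.

**Proposition 6.1.** *This plain game has no Nash equilibrium, even with messages and a lottery.*

*Proof.* In any equilibrium, player 1 exits at time $0$ in state $0$ and never exits in state $1$, since this is the only way to attain her maximal payoff. Choosing $\tau=0$ in the first stage gives player 2 the payoff $-1/2$, which is worse than never exiting, so she does not choose it. Player 1 must therefore exit in the first stage in state $0$.

Player 2 can now obtain $e^{-t}/2$ for any $t>0$, by exiting at $t$ if and only if she has seen no exit. No strategy gives her $1/2$. Hence she has no best response. ∎

In the ordered game the difficulty disappears: player 1 uses priority $0$ in state $0$, and player 2 plans to exit at time $0$ with priority $1$ and stays forever if she sees an exit.
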